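\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Non-intersecting paths on a cylinder]{Large deviations of non-intersecting paths on a cylinder via the affine Robinson-Schensted correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derrida and Lebowitz found the large deviation function of the totally asymmetric exclusion process on a ring or, equivalently, of the heaviest directed path through exponential weights on a cylinder. We solve the corresponding problem for any number of non-intersecting paths. Using the affine Robinson-Schensted correspondence, we show that the joint cumulant generating function of all the multi-path passage times is given by a self-consistent polymer measure on a single period of the cylinder. As a consequence, the passage times are asymptotically jointly Gaussian, and their covariances are the mean overlaps of independent families of non-intersecting lattice paths. Finally, we find the scaling limit of the generating function on wide cylinders.
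\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Directed paths on a cylinder}
Roll the square lattice into a cylinder by identifying cells that differ by $(m,-n)$, and give the cells independent exponential weights. A directed path moves south or east at each step, so it travels along the cylinder and may wind around it. Let $G_k(T)$ be the largest weight that $k$ non-intersecting paths can collect from $T$ consecutive $m\times n$ blocks. Up to sign, this is the ground state energy of $k$ mutually avoiding lines in a random medium. We are interested in its distribution for large $T$.

\subsection{One path}
Up to boundary effects, $G_1(T)$ is the time needed for $mnT$ jumps of the totally asymmetric exclusion process with $n$ particles on a ring of $m+n$ sites. This case is well understood.
\begin{itemize}
\item Derrida, Evans and Mukamel \cite{DEM} computed the diffusion constant.
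\item Derrida and Lebowitz \cite{DL} computed the whole large deviation function by the Bethe ansatz. Its limit for large rings was studied further in \cite{DA}.
\item Brunet and Derrida \cite{BD} treated the continuum polymer at positive temperature by the replica method. See \cite{DGK} for rigorous results on its variance.
\item Lengths comparable with the relaxation time are the subject of \cite{BL,ACS}.
\end{itemize}

\subsection{Several paths}
The problem of finding the free energy distribution of several non-intersecting lines goes back to Kardar \cite{Ka} and to Emig and Kardar \cite{EK}, who studied infinite arrays of lines by replicas. For a cylinder of finite width, the closest work we know is the recent replica computation of De Luca and Le Doussal \cite{DLD} for two continuum polymers. In a related direction, Kuniba and Lyu \cite{KL} prove a large deviation principle for the conserved quantities of a random box-ball system, with a rate function expressed through the Perron eigenvalue of a transfer matrix. To our knowledge, the results of \cite{DEM,DL} have not been extended to an arbitrary number of paths, nor rigorously to two.

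\subsection{Goals}

\subsubsection*{Goal A}
\emph{Find the joint large deviation function of $G_1(T),G_2(T),\dots$ on every cylinder.}

The answer is Theorem \ref{thm:main}. Our starting point is the idea behind the Affine Matrix-Ball Construction of Chmutov, Pylyavskyy and Yudovina \cite{CPY}. They decompose a periodic matrix into streams that wind around the cylinder. The streams are recorded by two tabloids, whose shape gives the Greene-Kleitman invariants, and by a dominant vector of altitudes, which accounts for the center of gravity of the matrix. We use the counterpart of this correspondence for integer matrices, due to Imamura, Mucciconi and Sasamoto \cite{IMS}.

The $G_k$ are Greene-Kleitman invariants, so the correspondence gives their exact law when a matrix is penalized according to its center of gravity. Such a penalty makes the weights taper off along the cylinder. We recover the homogeneous cylinder by letting the taper become slow and differentiating in the rate at which it starts. No Bethe ansatz or replicas are involved.

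\subsubsection*{Goal B}
\emph{Describe the joint fluctuations explicitly.}

They are Gaussian, and the covariances have a combinatorial meaning (Theorem \ref{thm:clt}). On wide cylinders they become inner products of GUE eigenvalue densities (Theorem \ref{thm:gue}).

\subsubsection*{Goal C}
\emph{Find the analog for several paths of the scaling function of \cite{DL,DA}.}

We do this for $m=n$ in Theorem \ref{thm:scaling}. The limit is a variational problem for non-intersecting Brownian bridges.

All our results are at zero temperature. We do not prove the positive temperature predictions of \cite{BD,DLD}.

\subsection{Paper parts}
Part 1 states the results, gives examples, and recalls the correspondence. Part 2 contains the proofs. Besides standard facts, they use three published results, which are stated as Theorems \ref{thm:ims}, \ref{thm:osz} and \ref{thm:cn}.

\subsection{Notational preliminaries}
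Fix integers $m\geq n\geq1$, and write $[n]=\{1,\dots,n\}$. Row numbers increase to the south and column numbers to the east. The \emph{cylinder} is $\Z^2/\Z(m,-n)$. We represent its cells by pairs $(i,j)\in\Z\times[n]$. Set $(i,j)\preceq(i',j')$ if some translate of $(i',j')$ is weakly southeast of $(i,j)$, that is, if
\[ (i\leq i'\text{ and }j\leq j')\qquad\text{or}\qquad i+m\leq i'. \]
When $m=n$ this is a mirror image of the order that defines the Shi poset in \cite{CPY}, and its antichains are the streams. \emph{Block $r$} consists of the cells in rows $rm+1,\dots,rm+m$. Block $0$ is the rectangle $R=[m]\times[n]$.

Let $\omega$ be a nonnegative, finitely supported function on the cylinder. We write $|\omega|$ for its total weight and $\omega_r$ for its restriction to block $r$. For $k\in[n]$, let $G_k(\omega)$ be the largest weight of a union of $k$ chains. Each $G_k$ is positively homogeneous and $1$-Lipschitz in the $\ell^1$ norm. The columns are chains, so $G_n(\omega)=|\omega|$. Define the \emph{shape} $\mu$ of $\omega$ by
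\[ G_k(\omega)=\mu_1+\dots+\mu_k,\qquad \mu_{n+1}=0. \]
The $\mu_k$ decrease weakly. For integer weights this is Greene's theorem \cite{Gr}, applied after replacing each cell $v$ by a chain of $\omega(v)$ elements. The general case follows by homogeneity and continuity.

Let $G(T)=(G_1(T),\dots,G_n(T))$ be the values of these functions when blocks $0,\dots,T-1$ carry independent exponential weights of rate $1$ and all other weights vanish.

\begin{rmk}
This agrees with the definition by $k$ disjoint bi-infinite directed paths. Indeed, put each of $k$ finite chains on such a path and lift the paths to $\Z^2$. Encode a lift by the row $y(d)$ in which it meets the antidiagonal $i+j=d$. Translation by $(m,-n)$ acts by $(\tau y)(d)=y(d-m+n)+m\geq y(d)+n$. After uncrossing, the lifts can be indexed so that $y_a\leq y_{a+1}$ and $y_{a+k}=\tau y_a$. The functions $y'_a=\max_{b\leq a}(y_b+a-b)$ are finite since $k\leq n$. They encode disjoint paths, and $y'_{a+k}=\tau y'_a$. Since $y'_a=\max(y_a,y'_{a-1}+1)$, the new paths cover the old ones.
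\end{rmk}

For $t\in\R^n$ put
\[ \|t\|=\sum_k|t_k|,\qquad f_t(\omega)=\sum_k t_kG_k(\omega),\qquad
\theta(t)=\max_{j\in[n]}\frac1j\sum_k t_k\min(j,k). \]
Let $D=\{t:\theta(t)<1\}$, an open convex neighborhood of $0$. Finally, let $c\in\R^n$ have coordinates $c_k=k(m+n-k)$.

\part{Statements.}

\section{The generating function}

\subsection{Families of paths in a rectangle}

\begin{defn}
A \emph{$k$-family} consists of $k$ disjoint directed paths in the planar rectangle $R$, the $a$-th of which goes from $(1,a)$ to $(m,n-k+a)$. For $w\in(0,\infty)^R$, the \emph{weight} of a family is the product of $w_v$ over the cells it covers. Let $Z_k(w)$ be the sum of the weights of all $k$-families. Let $p_k^w(v)$ be the probability that $v$ is covered by a $k$-family chosen with probability proportional to its weight. When $w\equiv1$ we write $p_k(v)$.
\end{defn}

Every $k$-family covers $c_k$ cells, so $\sum_v p_k^w(v)=c_k$. There is only one $n$-family, and it covers all of $R$.

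\subsection{The formula}

\begin{thm}\label{thm:main}
For every $t\in\R^n$ the limit
\[ \Lambda(t)=\lim_{T\to\infty}\frac1T\log\E\, e^{t\cdot G(T)} \]
exists, and it is finite exactly when $t\in D$. For $t\in D$, the system
\begin{equation}\label{eq:fixed}
\frac1{w_v}=1-\sum_{k=1}^n t_k\,p_k^w(v)\qquad(v\in R)
\end{equation}
has exactly one positive solution. This solution is analytic in $t$, and
\begin{equation}\label{eq:main}
\Lambda(t)=\sum_{v\in R}\log w_v .
\end{equation}
\end{thm}

We prove this in Section \ref{sec:main}. In words, one period of the cylinder behaves like $mn$ independent exponential variables, the one at $v$ being tilted by $\sum_k t_kp_k^w(v)$. The polymer weight $w_v$ is in turn the mean of that tilted variable.

\begin{cor}\label{cor:ldp}
The vectors $G(T)/T$ satisfy a large deviation principle with speed $T$ and good rate function $g\mapsto\sup_{t\in D}(t\cdot g-\Lambda(t))$.
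\end{cor}

The proof is also in Section \ref{sec:main}.

\begin{ex}
Let $m=n=3$ and $t=(0,s,0)$. There are three $2$-families, and each misses one of the cells $(1,3)$, $(2,2)$, $(3,1)$. The solution of \eqref{eq:fixed} makes them equally likely, so
\[ \Lambda(t)=-6\log(1-s)-3\log(1-2s/3). \]
This can be checked directly. The antichains of size three are the antidiagonals of the cylinder, and there are three of them per period. By Dilworth's theorem, two chains collect the two heaviest cells of each. The sum of the two largest of three exponentials is distributed as $E_1+E_2+\frac23E_3$, with independent exponentials $E_a$.
\end{ex}

\begin{ex}
Let $m=3$, $n=2$ and $t=(s,0)$. By symmetry the three paths in $R$ have probabilities $u$, $1-2u$, $u$, and \eqref{eq:fixed} becomes
\[ \frac{u}{1-2u}=\frac{1-s+su}{1-su}. \]
With $z=1-s+su$ this gives $z^2=(1-s)(2-s-z)$ and $\Lambda(t)=-6\log z$. Thus $-s$ is an eigenvalue of $\left(\begin{smallmatrix}-1&z\\z&z-2\end{smallmatrix}\right)$. As expected, this matrix is the generator for two particles on a ring of five sites, taken up to rotation, with each jump weighted by $z$.
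\end{ex}

\section{Covariances}

\begin{thm}\label{thm:clt}
As $T\to\infty$, the vector $(G(T)-Tc)/\sqrt T$ converges in distribution, and with all its moments, to a centered Gaussian vector with covariances
\[ \sigma_{jk}=\sum_{v\in R}p_j(v)\,p_k(v). \]
Thus $\sigma_{jk}$ is the mean number of cells shared by a uniform $j$-family and an independent uniform $k$-family.
\end{thm}

Let $H_r$ be the orthonormal polynomials for the standard Gaussian measure, and put
\[ \rho_k(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}}\sum_{r=0}^{k-1}H_r(y)^2 . \]
This is the eigenvalue density of a $k\times k$ GUE matrix, with total mass $k$.

\begin{thm}\label{thm:gue}
Fix $j$ and $k$, and let $m,n\to\infty$ with $m/n$ bounded. Then
\[ \sigma_{jk}\sim\frac{\pi\,(m+n)^{3/2}}{\sqrt{mn}}\int_\R\rho_j(y)\rho_k(y)\,dy . \]
\end{thm}

Both theorems are proved in Section \ref{sec:clt}.

\begin{ex}
We have $\rho_2(y)=(1+y^2)\rho_1(y)$. Hence $\sigma_{12}/\sigma_{11}\to3/2$ and $\sigma_{22}/\sigma_{11}\to11/4$, whatever the aspect ratio.
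\end{ex}

\section{The scaling function}

Let $B_1,\dots,B_k$ be non-intersecting standard Brownian bridges on $[0,1]$, all starting and ending at $0$. For a continuous, compactly supported function $U$ on $(0,1)\times\R$, put
\[ \cZ_k(U)=\E\exp\sum_{a=1}^k\int_0^1U(\tau,B_a(\tau))\,d\tau . \]

\begin{defn}
For $s\in\R^K$ let
\[ \cF(s)=\sup_U\Big(\sum_{k=1}^Ks_k\log\cZ_k(U)-\frac14\|U\|_{L^2}^2\Big). \]
\end{defn}

\begin{thm}\label{thm:scaling}
Fix $s\in\R^K$. Let $m=n$, $N=2n$ and $t=(s_1,\dots,s_K,0,\dots,0)/\sqrt N$. The function $\cF$ is finite, the function $r\mapsto\cF(rs)$ is differentiable at $r=1$, and
\[ \lim_{n\to\infty}\sqrt N\,\big(\Lambda(t)-t\cdot c\big)=\frac{d}{dr}\cF(rs)\Big|_{r=1}-\cF(s). \]
\end{thm}

We prove this in Section \ref{sec:scaling}.

\begin{rmk}
For $K=1$ the variational problem is, up to normalization, the one that governs short time large deviations of the KPZ equation with narrow wedge initial data \cite{LT}. Le Doussal, Majumdar, Rosso and Schehr \cite{LMRS} noticed that the resulting function resembles that of Derrida and Lebowitz. Theorem \ref{thm:scaling} explains the resemblance without computing either function.
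\end{rmk}

\section{The affine correspondence}

For $0<q<1$ write $(z;q)_\infty=\prod_{a\geq0}(1-zq^a)$ and $(q)_l=\prod_{a=1}^l(1-q^a)$. Let $P_\mu(1^r)$ be the $q$-Whittaker polynomial with $r$ variables equal to $1$. It is determined by $P_\mu(1^0)=\delta_{\mu,\varnothing}$ and the branching rule \cite[Chapter VI]{Mac}
\begin{equation}\label{eq:branch}
P_\mu(1^r)=\sum_{\nu:\ \mu_i\geq\nu_i\geq\mu_{i+1}}P_\nu(1^{r-1})\prod_{i\geq1}\frac{(q)_{\mu_i-\mu_{i+1}}}{(q)_{\mu_i-\nu_i}(q)_{\nu_i-\mu_{i+1}}} .
\end{equation}
Let $\mathcal M_\mu$ be the set of nonnegative integer functions $\omega$ of shape $\mu$ supported on blocks $0,1,2,\dots$. The \emph{height} of $\omega$ is $\hgt(\omega)=\sum_r r|\omega_r|$.

\begin{thm}[{\cite[Sections 6, 8 and 10]{IMS}}]\label{thm:ims}
There is a bijection between $\mathcal M_\mu$ and the triples $(V,W,\kappa)$ in which
\begin{itemize}
\item $V$ and $W$ are fillings of $\mu$ with strictly increasing columns and with entries in $[m]$ and $[n]$, respectively;
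\item $\kappa$ assigns a nonnegative integer to each column of $\mu$, and decreases weakly along columns of equal length.
\end{itemize}
It satisfies $\hgt(\omega)=\mathcal H(V)+\mathcal H(W)+|\kappa|$, where the energy statistic $\mathcal H$ has $q$-generating function $P_\mu(1^r)$ on fillings with entries in $[r]$. Consequently
\begin{equation}\label{eq:ims}
\sum_{\omega\in\mathcal M_\mu}q^{\hgt(\omega)}=\frac{P_\mu(1^m)\,P_\mu(1^n)}{\prod_i(q)_{\mu_i-\mu_{i+1}}} .
\end{equation}
\end{thm}

Our half-cylinder differs from that of \cite{IMS} by a half-turn. Their bijection is stated for $m=n$ and preserves contents, so the case $m>n$ follows by leaving $m-n$ columns empty. In the language of \cite{CPY}, the columns of $\mu$ are the streams, $V$ and $W$ play the role of the tabloids, and $\kappa$ plays the role of the dominant weight. Last passage percolation on a half-cylinder with decaying weights was also used in \cite{BO,CH}, to study the first part of a random partition.

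\part{Proofs.}

\section{Cutting the cylinder}

In this section we show that $\Lambda$ exists and find its domain. Write $M_T(t)=\E\,e^{t\cdot G(T)}$, with $M_0=1$.

\begin{lemma}\label{lem:cut}
Let $\omega_{<b}$ and $\omega_{>b}$ be the restrictions of $\omega$ to the blocks before and after block $b$. Then
\[ |f_t(\omega)-f_t(\omega_{<b})-f_t(\omega_{>b})|\leq\|t\|\,|\omega_b| . \]
\end{lemma}

\begin{proof}
Every cell before block $b$ precedes every cell after it in the order $\preceq$. So chains on the two sides can be joined, and $G_k(\omega)\geq G_k(\omega_{<b})+G_k(\omega_{>b})$. Restricting optimal chains to the two sides gives $G_k(\omega)\leq G_k(\omega_{<b})+|\omega_b|+G_k(\omega_{>b})$.
\end{proof}

If $\mu_1\geq\dots\geq\mu_n\geq\mu_{n+1}=0$, then $\mu_1+\dots+\mu_k=\sum_j(\mu_j-\mu_{j+1})\min(j,k)$. Therefore
\begin{equation}\label{eq:theta}
\sum_kt_k(\mu_1+\dots+\mu_k)\leq\theta(t)\,(\mu_1+\dots+\mu_n).
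\end{equation}

\begin{prop}\label{prop:exists}
The limit $\Lambda(t)$ exists and is convex in $t$. It is finite and continuous on $D$, equals $+\infty$ outside $D$, and tends to $+\infty$ at each boundary point of $D$. If $\|t\|<1$, then
\begin{equation}\label{eq:rate}
|\log M_T(t)-(T+1)\Lambda(t)|\leq-mn\log(1-\|t\|).
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lem:cut} and independence give
\[ M_{T+T'+1}(t)\geq M_T(t)M_{T'}(t)(1+\|t\|)^{-mn}. \]
Hence $a_T=\log M_{T-1}(t)-mn\log(1+\|t\|)$ is superadditive, and $\Lambda(t)=\sup_Ta_T/T$ exists. It is convex, being a limit of convex functions. If $\|t\|<1$, then $\log M_{T-1}(t)-mn\log(1-\|t\|)$ is subadditive for the same reason. These two facts give \eqref{eq:rate}.

For $t\in D$, inequality \eqref{eq:theta} gives $\Lambda(t)\leq-mn\log(1-\theta(t))$. So $\Lambda$ is finite, and hence continuous, on $D$.

If $t\notin D$, choose $j$ with $\sum_kt_k\min(j,k)\geq j$ and an antichain $A\subseteq R$ of size $j$. The Lipschitz function $f_t(\omega)-|\omega|$ is nonnegative on the ray spanned by the indicator of $A$. It is therefore bounded below on a subset of $[0,\infty)^R$ of infinite volume, and $M_1(t)=\infty$. Since $\Lambda(t)\geq a_2/2$, we get $\Lambda(t)=\infty$. The same inequality and Fatou's lemma for $M_1$ give the statement about boundary points.
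\end{proof}

\section{The tapered cylinder}

We now apply the affine correspondence to a half-cylinder on which the rates grow linearly. First we introduce the function that will describe the answer.

\subsection{A concave function}
For $x\in\R^R$ and an edge $e$ from a cell $v$ to its southern or eastern neighbor $v'$ in $R$, put $\Delta_ex=x_{v'}-x_v$. We add one more edge, entering $(1,1)$, for which $\Delta_ex=x_{11}$. Define
\[ \cE(x)=\sum_e\exp(-\Delta_ex),\qquad S_k(x)=\sum_{a=1}^kx_{m-a+1,\,n-a+1}, \]
and, for $\gamma>0$,
\[ L_{t,\gamma}=\sum_kt_kS_k-\gamma S_n,\qquad \Phi_{t,\gamma}=L_{t,\gamma}-\cE . \]
Functions of this kind are the phase functions of Givental \cite{Gi}; their positive critical points were studied by Rietsch \cite{Ri}.

\begin{lemma}\label{lem:concave}
Suppose $\theta(t)<\gamma$. For each $\beta>0$ there are $C,C'>0$ such that $L_{t,\gamma}(x)-\beta\cE(x)\leq C-C'|x|$ for all $x$. The function $\Phi_{t,\gamma}$ has exactly one critical point $x^*$. This point is its maximum, and it is analytic in $(t,\gamma)$.
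\end{lemma}

\begin{proof}
Let $J(x)=\sum_e\max(-\Delta_ex,0)$. If $x\neq0$ and $J(x)=0$, then $x$ is nonnegative and increases weakly along rows and columns. In particular $S_n(x)\geq x_{mn}>0$, and \eqref{eq:theta} gives $L_{t,\gamma}(x)<0$. By compactness there is $A>0$ such that $L_{t,\gamma}-AJ$ is negative on the unit sphere. This function is positively homogeneous, and $AJ-\beta\cE$ is bounded above. The inequality follows, and so $\Phi_{t,\gamma}$ attains its maximum.

The linear forms $\Delta_e$ have no common zero other than $0$, so the Hessian of $\cE$ is positive definite. This gives uniqueness, and the implicit function theorem gives analyticity.
\end{proof}

For $\gamma>\max(\theta(t),0)$ we set
\[ F(t,\gamma)=\max\Phi_{t,\gamma}-mn(\gamma\log\gamma-\gamma). \]
This function is analytic. Differentiating at the critical point gives
\begin{equation}\label{eq:envelope}
-\partial_\gamma F(t,\gamma)=S_n(x^*)+mn\log\gamma .
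\end{equation}

\subsection{Exponential moments}

\begin{defn}
Let $\gamma,\eps>0$. The \emph{tapered cylinder with initial rate $\gamma$ and slope $\eps$} carries independent exponential weights $\omega$, of rate $\gamma+r\eps$ on block $r$ for each $r\geq0$. For $\delta>0$ put $\omega^\delta=\delta\lfloor\omega/\delta\rfloor$ and $q=e^{-\delta\eps}$. By the Borel-Cantelli lemma, $\omega^\delta$ has finite support almost surely. Define
\[ \hat f_t(\omega^\delta)=f_t(\omega^\delta)+\frac{(t\cdot c)\,\ell}{\eps},\qquad\text{where }\ \ell=\log\frac{1-q}{\eps}. \]
\end{defn}

The added constant is linear in $t$ and does not depend on $\gamma$. We will need both properties in Section \ref{sec:main}.

The limit in the next proposition is a form of the degeneration of $q$-Whittaker functions to Whittaker functions \cite{GLO,BC}. The limiting measure is the one attached to the log-gamma polymer in \cite{COSZ}. We give a proof because we need convergence of exponential moments.

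\begin{prop}\label{prop:taper}
Suppose $\gamma>\max(\theta(t),0)$. Then
\[ \lim_{\delta\to0}\E\,e^{\hat f_t(\omega^\delta)}=Y_\eps(t,\gamma):=\big(\eps^{\gamma/\eps}\,\Gamma(\gamma/\eps)\big)^{-mn}\int_{\R^R}e^{\Phi_{t,\gamma}(x)/\eps}\,dx . \]
Moreover, if $\eps\to0$ and $\gamma_\eps\to\gamma$, then $\eps\log Y_\eps(t,\gamma_\eps)\to F(t,\gamma)$.
\end{prop}

\begin{proof}
Put $z=e^{-\delta\gamma}=q^{\gamma/\eps}$. On block $r$ the entries of $\omega^\delta/\delta$ are geometric with parameter $zq^r$. So $\omega^\delta/\delta$ equals a given integer function $\xi$ with probability $(z;q)_\infty^{mn}z^{|\xi|}q^{\hgt(\xi)}$. By \eqref{eq:ims}, its shape is $\mu$ with probability
\[ (z;q)_\infty^{mn}\,z^{|\mu|}\,\frac{P_\mu(1^m)P_\mu(1^n)}{\prod_i(q)_{\mu_i-\mu_{i+1}}} . \]

Expand both polynomials using \eqref{eq:branch}. Write the two resulting interlacing sequences of partitions along the diagonals of $R$, largest parts to the southeast, with $\mu$ on the diagonal ending at $(m,n)$. This produces a nonnegative integer array $\lambda$ that increases weakly along rows and columns and has $S_k(\lambda)=\mu_1+\dots+\mu_k$. The numerators in \eqref{eq:branch} occur twice for $\mu$ and once for each other diagonal, and one of the copies for $\mu$ cancels. Hence the law of the shape is a marginal of the law
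\[ \mathbb P(\lambda)=(z;q)_\infty^{mn}\,z^{S_n(\lambda)}\prod_{(i,j)\in R}\frac{(q)_{\lambda_{ij}-\lambda_{i-1,j-1}}}{(q)_{\lambda_{ij}-\lambda_{i-1,j}}\,(q)_{\lambda_{ij}-\lambda_{i,j-1}}}, \]
where entries in row $0$ or column $0$ are zero. When $i=1$ or $j=1$, the numerator cancels one factor of the denominator. What remains in the denominator is one factor for each edge.

Let $g(l)=-\log(q^{l+1};q)_\infty$, so that $(q)_l=(q;q)_\infty e^{g(l)}$. We obtain
\[ \mathbb P(\lambda)=\Big(\frac{(z;q)_\infty}{(q;q)_\infty}\Big)^{mn}z^{S_n(\lambda)}e^{-I(\lambda)},\qquad
I(\lambda)=\sum_eg(\Delta_e\lambda)-\sum_{i,j\geq2}g(\lambda_{ij}-\lambda_{i-1,j-1}). \]
Change variables to
\[ x_{ij}=\delta\eps\lambda_{ij}+(i+j-1)\ell . \]
Then $S_k(x)=\delta\eps S_k(\lambda)+c_k\ell$, so $\hat f_t(\omega^\delta)$ is distributed as $\eps^{-1}\sum_kt_kS_k(x)$. Recall that $c_n=mn$, and that the $q$-gamma function is $\Gamma_q(a)=(1-q)^{1-a}(q;q)_\infty/(q^a;q)_\infty$. It follows that
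\begin{equation}\label{eq:riemann}
\E\,e^{\hat f_t(\omega^\delta)}=\Big(\frac{1-q}{\eps^{\gamma/\eps}\,\Gamma_q(\gamma/\eps)}\Big)^{mn}\sum_\lambda\exp\Big(\frac{L_{t,\gamma}(x)}{\eps}-I(\lambda)\Big).
\end{equation}
The points $x$ lie on a lattice of mesh $\delta\eps\sim1-q$, and $\Gamma_q\to\Gamma$ as $q\to1$. So \eqref{eq:riemann} is a Riemann sum. It remains to find the limit of $I$ and a dominating function.

The function $g$ is decreasing and satisfies $g(l)\geq q^{l+1}/(1-q)$. The ratio of the two sides tends to $1$ as $q^l\to0$. For each edge,
\[ q^{\Delta_e\lambda}=\frac{1-q}{\eps}\exp(-\Delta_ex). \]
Let $\delta\to0$ with $x$ in a compact set. Since $\ell\to-\infty$, the inequalities on $\lambda$ eventually hold automatically. Moreover $g(\Delta_e\lambda)\to\exp(-\Delta_ex)/\eps$. For $i,j\geq2$ we have $q^{\lambda_{ij}-\lambda_{i-1,j-1}}=O((1-q)^2)$, so the subtracted terms of $I$ tend to $0$. Thus $I(\lambda)\to\cE(x)/\eps$ uniformly on compact sets.

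Next let $\lambda$ be arbitrary. For $i,j\geq2$, the difference $\lambda_{ij}-\lambda_{i-1,j-1}$ is at least $\Delta_e\lambda$ for each of the two edges $e$ entering $(i,j)$. So its value under $g$ is at most the average of their values, and
\[ I(\lambda)\geq\frac12\sum_eg(\Delta_e\lambda)\geq\frac{q}{2\eps}\,\cE(x). \]
By Lemma \ref{lem:concave} with $\beta=1/4$, the summands of \eqref{eq:riemann} are at most $e^{(C-C'|x|)/\eps}$ once $q\geq1/2$. Dominated convergence proves the first assertion.

The second assertion follows from Laplace's method and from $\eps\log(\eps^{\gamma/\eps}\Gamma(\gamma/\eps))\to\gamma\log\gamma-\gamma$. Both estimates are locally uniform in $\gamma$, because the bound of Lemma \ref{lem:concave} survives the addition of a small linear function.
\end{proof}

\section{Proof of the formula}\label{sec:main}

Deleting the first $T$ blocks of a tapered cylinder leaves a tapered cylinder with a larger initial rate. If $T$ is large and $T\eps$ is small, the deleted part is a long and nearly homogeneous cylinder. The next proposition makes this precise.

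\begin{prop}\label{prop:derivative}
For $t\in D$ we have $\Lambda(t)=-\partial_\gamma F(t,1)$.
\end{prop}

\begin{proof}
Let $\mathbf e=(0,\dots,0,1)$, so that $f_{\mathbf e}(\omega)=|\omega|$. We will show that for every $a>0$,
\begin{equation}\label{eq:sandwich}
\Lambda(t-a\mathbf e)\leq\frac{F(t,1)-F(t,1+a)}{a}\leq\Lambda(t)+mn\log(1+a).
\end{equation}
Since $\Lambda$ is continuous on $D$, the proposition follows by letting $a\to0$.

Let $\omega$ be the tapered cylinder with initial rate $1$ and slope $\eps=a/T$, and let $b<T$. Up to a shift, $\omega_{>b}$ is the tapered cylinder with initial rate $1+(b+1)\eps$ and the same slope. The rates in $\omega_{<b}$ lie in $[1,1+a]$. For such a rate $\gamma$, the density $\gamma e^{-\gamma y}$ lies between $e^{-(1+a)y}$ and $(1+a)e^{-y}$. Hence, for all $t'\in D$,
\begin{equation}\label{eq:head}
M_b(t'-a\mathbf e)\leq\E\,e^{f_{t'}(\omega_{<b})}\leq(1+a)^{mnb}M_b(t').
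\end{equation}
Replacing $\omega_{<b}$ by $\omega^\delta_{<b}$ changes $f_{t'}$ by at most $\|t'\|mnb\delta$, which vanishes as $\delta\to0$.

For the first inequality in \eqref{eq:sandwich}, take $b=T-1$. Lemma \ref{lem:cut} gives
\[ \hat f_t(\omega^\delta)\geq f_t(\omega^\delta_{<b})-\|t\|\,|\omega_b|+\hat f_t(\omega^\delta_{>b}), \]
and the three terms on the right are independent. Exponentiate, take expectations, and let $\delta\to0$. By Proposition \ref{prop:taper} and \eqref{eq:head},
\[ Y_\eps(t,1)\geq M_{T-1}(t-a\mathbf e)\,(1+\|t\|)^{-mn}\,Y_\eps(t,1+a). \]
Applying $\eps\log$ and letting $T\to\infty$ gives the first inequality.

For the second inequality, $\E\,e^{\|t\||\omega_b|}$ may be infinite, so we cut at a light block. Choose $\alpha>1$ with $\alpha t\in D$, let $\alpha'$ be the conjugate exponent, and fix a positive integer $l\geq2\alpha'\|t\|$. For $T>l$, let $X$ be the total weight of $\omega$ on blocks $T-l,\dots,T-1$. One of these blocks has weight at most $X/l$. By Lemma \ref{lem:cut},
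\[ e^{\hat f_t(\omega^\delta)}\leq\sum_{b=T-l}^{T-1}\exp\Big(f_t(\omega^\delta_{<b})+\hat f_t(\omega^\delta_{>b})+\frac{X}{2\alpha'}\Big). \]
We have $\E\,e^{X/2}\leq2^{mnl}$. Apply H\"older's inequality to each summand, use the independence of $\omega_{<b}$ and $\omega_{>b}$, and let $\delta\to0$. This gives
\[ Y_\eps(t,1)\leq2^{mnl/\alpha'}\sum_{b=T-l}^{T-1}\Big((1+a)^{mnb}\,M_b(\alpha t)\,Y_\eps\big(\alpha t,1+(b+1)\eps\big)\Big)^{1/\alpha}. \]
Apply $\eps\log$ and let $T\to\infty$ with $l$ fixed. By Proposition \ref{prop:taper},
\[ \alpha F(t,1)\leq a\,mn\log(1+a)+a\Lambda(\alpha t)+F(\alpha t,1+a). \]
Letting $\alpha\to1$ completes the proof of \eqref{eq:sandwich}.
\end{proof}

To interpret the critical point of $\Phi_{t,1}$ we use the geometric RSK correspondence, in the form given by O'Connell, Sepp\"al\"ainen and Zygouras.

\begin{thm}[{\cite[Section 3]{OSZ}}]\label{thm:osz}
There is a birational bijection $w\mapsto(e^{x_v})_{v\in R}$ of $(0,\infty)^R$ onto itself, analytic in both directions, such that
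\[ S_k(x)=\log Z_k(w)\quad(k\in[n]),\qquad \cE(x)=\sum_{v\in R}\frac1{w_v}. \]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and finiteness were settled in Proposition \ref{prop:exists}. Let $t\in D$. Since $Z_n(w)=\prod_vw_v$, Theorem \ref{thm:osz} gives
\begin{equation}\label{eq:phiw}
\Phi_{t,1}(x)=\sum_kt_k\log Z_k(w)-\sum_v\Big(\log w_v+\frac1{w_v}\Big).
\end{equation}
The derivative of $\log Z_k$ with respect to $\log w_v$ is $p_k^w(v)$. So the positive solutions of \eqref{eq:fixed} are exactly the critical points of \eqref{eq:phiw}. By Lemma \ref{lem:concave} there is just one, and it is analytic in $t$. Finally, Proposition \ref{prop:derivative} and \eqref{eq:envelope} give $\Lambda(t)=S_n(x^*)=\sum_v\log w_v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ldp}]
The convex function $\Lambda$ is differentiable on the open set $D\ni0$, is infinite outside $D$, and tends to infinity at the boundary of $D$. It is therefore lower semicontinuous and steep. The G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ} applies.
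\end{proof}

\section{Gaussian fluctuations}\label{sec:clt}

\subsection{A fixed cylinder}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $w$ solve \eqref{eq:fixed}, and put $h_v=\sum_kt_kp_k^w(v)$. Then $\sum_vh_v=t\cdot c$ exactly. Since $w\equiv1$ at $t=0$, we also have $h_v=\sum_kt_kp_k(v)+O(\|t\|^2)$. Therefore
\[ \Lambda(t)=-\sum_v\log(1-h_v)=t\cdot c+\frac12\sum_{j,k}\sigma_{jk}t_jt_k+O(\|t\|^3). \]
Fix $s\in\R^n$ and use \eqref{eq:rate} with $t=s/\sqrt T$. We get
\[ \log\E\exp\frac{s\cdot(G(T)-Tc)}{\sqrt T}=\frac12\sum_{j,k}\sigma_{jk}s_js_k+O(T^{-1/2}). \]
Convergence of moment generating functions implies convergence in distribution and of all moments.
\end{proof}

\subsection{Wide cylinders}
Put $N=m+n$. By \emph{level $d$} we mean the set of cells $(i,j)\in R$ with $i+j=d+1$; we give such a cell the coordinate $y=i-1$. A $k$-family covers the first $k$ and the last $k$ levels completely, and its steps there are forced. So it amounts to $k$ non-intersecting walks from level $k$ to level $N-k$. A single uniform path meets level $d$ according to the hypergeometric law
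\[ \nu_d(y)=\binom{d-1}{y}\binom{N-d-1}{m-1-y}\Big/\binom{N-2}{m-1}. \]
The following description is the standard one for lozenge tilings of a hexagon.

\begin{lemma}\label{lem:hahn}
Let $k\leq d\leq N-k$, and let $Q_0,Q_1,\dots$ be the orthonormal polynomials for $\nu_d$. On level $d$ we have $p_k=\nu_d\sum_{r<k}Q_r^2$.
\end{lemma}

\begin{proof}
By the Lindstr\"om-Gessel-Viennot lemma, the number of ways to reach $y_1<\dots<y_k$ from level $k$ is the determinant of $\binom{d-k}{y_a-b}$, where $a\in[k]$ and $0\leq b<k$. For each $b$, the function $\binom{d-k}{y-b}$ is $\binom{d-1}{y}$ times a polynomial in $y$ of degree less than $k$. So the determinant is a constant multiple of $\prod_{a<b}(y_b-y_a)\prod_a\binom{d-1}{y_a}$.

The same computation applies from the other end of $R$. Hence the law of $(y_1,\dots,y_k)$ is proportional to $\prod_{a<b}(y_b-y_a)^2\prod_a\nu_d(y_a)$. This is an orthogonal polynomial ensemble, and its one-point function is as stated.
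\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gue}]
Let $\bar y_d$ be the mean of $\nu_d$. Its variance is
\[ b_d^2=\frac{(m-1)(n-1)(d-1)(N-d-1)}{(N-2)^2(N-3)} . \]
Consider any sequence along which $\min(d,N-d)\to\infty$. Since $m/n$ is bounded, $b_d\to\infty$. By the local limit theorem, $b_d\,\nu_d(\lfloor\bar y_d+b_dy\rfloor)$ converges locally uniformly to the standard Gaussian density. As $\nu_d$ is log-concave, these functions are also eventually bounded by $Ce^{-|y|/C}$ for a constant $C$. So the rescaled moments converge, and $Q_r(\bar y_d+b_dy)\to H_r(y)$ coefficientwise. Lemma \ref{lem:hahn} and dominated convergence give
\[ b_d\sum_{v\text{ on level }d}p_j(v)p_k(v)\longrightarrow\int_\R\rho_j\rho_k . \]

Consequently, for each $\eta>0$ there is $d_0$ such that the two sides differ by less than $\eta$ whenever $d_0\leq d\leq N-d_0$. Each of the remaining levels contributes at most $k$ to $\sigma_{jk}$. Finally,
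\[ \sum_{d=d_0}^{N-d_0}\frac1{b_d}\sim\frac{N^{3/2}}{\sqrt{mn}}\int_0^1\frac{d\tau}{\sqrt{\tau(1-\tau)}}=\frac{\pi N^{3/2}}{\sqrt{mn}}, \]
which tends to infinity. The theorem follows.
\end{proof}

\section{Proof of the scaling limit}\label{sec:scaling}

In this section $m=n$ and $N=2n$. We pass to the limit in the variational problem \eqref{eq:phiw}, and then recover $\Lambda$ by convexity.

\subsection{Partition functions}
To the cell $v=(i,j)$ attach the tile
\[ \Big[\frac{i+j-1}{N},\frac{i+j}{N}\Big)\times\Big[\frac{i-j-1}{\sqrt N},\frac{i-j+1}{\sqrt N}\Big)\subset(0,1)\times\R . \]
The tiles are disjoint and have area $2N^{-3/2}$. Suppose $z_1,\dots,z_r$ lie in the tiles of $r$ distinct cells. Let $\psi^N_{k,r}(z_1,\dots,z_r)$ be $(\sqrt N/2)^r$ times the probability that a uniform $k$-family covers all these cells. In all other cases let it be $0$. Let $\psi_{k,r}$ be the $r$-point space-time correlation function of the bridges $B_1,\dots,B_k$. We use the main technical result of Corwin and Nica.

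\begin{thm}[\cite{CN}]\label{thm:cn}
For every $k$ and every $\beta>0$,
\[ \sum_{r\geq0}\frac{\beta^r}{r!}\|\psi_{k,r}\|_{L^2}^2<\infty\qquad\text{and}\qquad\lim_{N\to\infty}\sum_{r\geq0}\frac{\beta^r}{r!}\|\psi^N_{k,r}-\psi_{k,r}\|_{L^2}^2=0 . \]
\end{thm}

The walks in \cite{CN} correspond to the part of a family between levels $k$ and $N-k$. The difference in scaling is an affine change of variables tending to the identity. Each of the boundedly many forced cells multiplies $\sum_r\beta^r\|\psi^N_{k,r}\|^2_{L^2}/r!$ by $1+\beta/(2\sqrt N)$. Neither change affects the limit.

To weights $w$ associate the function $U_w$ that equals $N(w_v-1)$ on the tile of $v$ and vanishes off the tiles. Expanding products of the factors $1+(w_v-1)$ gives
\begin{equation}\label{eq:chaos}
\frac{Z_k(w)}{Z_k(1)}=\sum_{r\geq0}\frac1{r!}\langle\psi^N_{k,r},U_w^{\otimes r}\rangle,\qquad
\|U_w\|_{L^2}^2=2\sqrt N\sum_v(w_v-1)^2 .
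\end{equation}
Likewise $\cZ_k(U)=\sum_r\langle\psi_{k,r},U^{\otimes r}\rangle/r!$. By Theorem \ref{thm:cn} this series extends $\cZ_k$ continuously to $L^2$. Jensen's inequality and continuity give $\cZ_k(U)\geq\exp\langle\psi_{k,1},U\rangle>0$. Hence the supremum defining $\cF$ may be taken over $L^2$.

\begin{lemma}\label{lem:weak}
Fix $k$.
\begin{enumerate}
\item For each $\eta>0$ there is $C$ such that, for all large $N$ and all $w\geq1/2$,
\[ \big|\log\big(Z_k(w)/Z_k(1)\big)\big|\leq C+\eta\|U_w\|_{L^2}^2 . \]
\item If $N\to\infty$ and $U_w\to U$ weakly in $L^2$, then $Z_k(w)/Z_k(1)\to\cZ_k(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, the series in \eqref{eq:chaos} is at most
\[ \Big(\sum_r\frac{\beta^r}{r!}\|\psi^N_{k,r}\|_{L^2}^2\Big)^{1/2}\exp\frac{\|U_w\|_{L^2}^2}{2\beta}. \]
Taking $\beta=1/(2\eta)$ gives the upper bound in (1). For the lower bound, use Jensen's inequality and $|\log w_v|\leq2|w_v-1|$:
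\[ \log\frac{Z_k(w)}{Z_k(1)}\geq\sum_vp_k(v)\log w_v\geq-2\|\psi^N_{k,1}\|_{L^2}\|U_w\|_{L^2}. \]

In (2) the norms of the $U_w$ are bounded. So the same Cauchy-Schwarz estimate lets us replace $\psi^N_{k,r}$ by $\psi_{k,r}$, and it shows that the resulting series converges uniformly. Each term converges because $U_w^{\otimes r}\to U^{\otimes r}$ weakly.
\end{proof}

\subsection{The variational problem}
Let $\varphi(y)=\log y+1/y-1$, so that $\varphi(y)\sim(y-1)^2/2$ as $y\to1$. For $t\in D$ put
\[ \Xi_N(t)=\max_w\Big(\sum_kt_k\log\frac{Z_k(w)}{Z_k(1)}-\sum_v\varphi(w_v)\Big). \]
This is a convex function of $t$. By \eqref{eq:phiw}, the maximum is attained at the solution $w$ of \eqref{eq:fixed}. Differentiating there and using $\sum_v(1-1/w_v)=t\cdot c$, we get
\begin{equation}\label{eq:legendre}
t\cdot\nabla\Xi_N(t)-\Xi_N(t)=\sum_v\varphi(w_v)=\Lambda(t)-t\cdot c .
\end{equation}

\begin{lemma}\label{lem:gamma}
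With $s$ and $t$ as in Theorem \ref{thm:scaling}, we have $\sqrt N\,\Xi_N(t)\to\cF(s)<\infty$.
\end{lemma}

\begin{proof}
For large $N$ we have $t\in D$. Let $w$ be the maximizer. By \eqref{eq:fixed}, $|1-1/w_v|\leq\|t\|\to0$ uniformly in $v$. So \eqref{eq:chaos} gives
\[ \sqrt N\,\Xi_N(t)=\sum_ks_k\log\frac{Z_k(w)}{Z_k(1)}-\Big(\frac14+o(1)\Big)\|U_w\|_{L^2}^2 . \]
The left side is nonnegative, as one sees by trying $w\equiv1$. Hence the norms $\|U_w\|_{L^2}$ are bounded, by Lemma \ref{lem:weak}(1), and so is the left side. Every subsequence has a further subsequence along which $U_w$ converges weakly. Lemma \ref{lem:weak}(2) and weak lower semicontinuity of the norm give $\limsup\sqrt N\,\Xi_N(t)\leq\cF(s)$.

Conversely, let $U$ be continuous with compact support. Try the weights $w_v=1+U(z_v)/N$, where $z_v$ is the center of the tile of $v$. Then $U_w\to U$ in $L^2$, so
\[ \liminf\sqrt N\,\Xi_N(t)\geq\sum_ks_k\log\cZ_k(U)-\frac14\|U\|_{L^2}^2 . \]
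Taking the supremum over $U$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
For $r\in(0,2)$ and large $N$, put $A_N(r)=\sqrt N\,\Xi_N(rt)$. By Lemma \ref{lem:gamma}, these convex functions converge to $A(r)=\cF(rs)$. Hence $A_N'(r)\to A'(r)$ at every point where $A$ is differentiable, and such points are dense. By \eqref{eq:legendre},
\[ rA_N'(r)-A_N(r)=\sqrt N\,\big(\Lambda(rt)-r\,t\cdot c\big). \]
The right side is convex in $r$ and converges on a dense set. It therefore converges on all of $(0,2)$ to a continuous function. This function agrees with $rA'(r)-A(r)$ wherever $A'$ exists. So the monotone function $A'$ has no jumps, and $A$ is differentiable on $(0,2)$. Setting $r=1$ gives the theorem.
\end{proof}

\end{document}
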